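\documentclass[a4paper]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\numberwithin{equation}{section}

\newcommand{\EE}{\mathcal{E}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\TT}{\mathbf{T}}
\newcommand{\ts}{\mathtt{t}}

\begin{document}

\title[Dirichlet extensions via effective resistance]{Regular Dirichlet extensions of one-dimensional Brownian motion via effective resistance}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Li and Ying proved that the regular Dirichlet extensions of one-dimensional Brownian motion are parametrized by countable families of disjoint intervals carrying suitable scale functions. We give a short analytic proof of their theorem, including the converse and the uniqueness. A change of sign shows that the energy of a continuous function splits at every point. The effective resistance therefore obeys the series law, and the intervals and scale functions can be read off from it. One interpolation procedure then yields both the expression of the form and its regularity. The proof uses no Markov process and no previous knowledge of the irreducible case.
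\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}\label{SEC1}

The study of inclusions between regular Dirichlet spaces goes back to Fang, Fukushima and Ying \cite{FFY05}, who found all regular Dirichlet subspaces of the Brownian form $(\frac12\mathbf{D},H^1(\RR))$, where $\mathbf{D}(f,g)=\int_\RR f'g'\,dx$. Li and Ying \cite{LY16} considered the opposite inclusion.

\begin{definition}
A regular Dirichlet form $(\EE,\FF)$ on $L^2(\RR)$ is a \emph{regular Dirichlet extension} of $(\frac12\mathbf{D},H^1(\RR))$ if
\begin{equation}\label{EQext}
H^1(\RR)\subset\FF,\qquad \EE(f,g)=\tfrac12\mathbf{D}(f,g),\quad f,g\in H^1(\RR).
\end{equation}
\end{definition}

Their main theorem \cite[Theorem~3.3]{LY16}, restated as Theorem~\ref{THMmain} below, identifies these extensions with the forms $\frac12\sum_n\int_{I_n}(df/d\ts_n)^2d\ts_n$, where the disjoint intervals $I_n$ cover almost all of $\RR$ and the scale functions $\ts_n$ lie in an explicit class. The aim of this note is to give a simpler proof.

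The proof of necessity in \cite{LY16} is probabilistic. Strong locality is obtained from a theorem on Beurling--Deny decompositions \cite{LY15}. The points of $\RR$ are then classified for the associated diffusion following It\^o and McKean \cite{IM74}, and shunts, traps and endpoints are examined under symmetry. On each resulting interval the form is identified by the representation and subspace theorems of \cite{FHY10}. For sufficiency, the regularity of each summand is quoted, and the jumps that appear when the summands are put together are repaired one by one. Li and Ying later represented all regular strongly local forms on an interval by the same method \cite{LY19}. Combined with the subspace criterion of Li, Sun and Ying \cite{LSY}, this gives a second derivation of the theorem. These are the proofs known to us.

We work instead with the effective resistance $R(x,y)$ and prove two identities:
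\[
R(x,z)=R(x,y)+R(y,z),\qquad
2\EE(f,f)=\sup_{x_0<\dots<x_k}\sum_{i=1}^k\frac{(f(x_i)-f(x_{i-1}))^2}{R(x_{i-1},x_i)},
\]
for $x<y<z$ and $f\in\FF\cap C_c(\RR)$. The intervals are the nontrivial classes of points at finite resistance from one another, and $\ts_n(y)-\ts_n(x)=R(x,y)$. The continuity of $\ts_n$ and its behaviour at the endpoints both come from the lower semicontinuity of $R$. The interpolation that proves the second identity also proves regularity in the converse direction. The only result on Dirichlet forms that we quote is the textbook construction of the extended Dirichlet space.

Several ideas are borrowed. Describing an energy by its resistance and by finite networks is the method of Kigami \cite{K95,K01}, and an electrical reading of the intervals is suggested in the introduction of \cite{LSY}. We do not use the theory of resistance forms, which requires $R$ to be finite. Flattening a function near its zeros, as in Lemma~\ref{LMcut}, is a standard device (cf.\ \cite[Theorem~1.4.2]{FOT11}). The two kinds of functions of small energy in Lemma~\ref{LMsteps}, one built from an unbounded scale function and the other of Cantor type, are those of \cite[Lemma~3.14 and Remark~3.15]{LY16}.

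Three elementary facts are collected in \S\ref{SEC2}. The theorem is stated in \S\ref{SEC31} and proved in \S\ref{SEC32}.

\subsubsection*{Notations and terminologies}
A \emph{scale function} on an interval $I$ is a continuous, strictly increasing map $\ts:I\to\RR$, and $d\ts$ is its Stieltjes measure. We write $f\ll\ts$ if $f=g\circ\ts$ with $g$ locally absolutely continuous, and then $df/d\ts:=g'\circ\ts$. Equivalently, $f$ is an indefinite integral with respect to $d\ts$, with integrand $df/d\ts$. Unless another measure is named, `a.e.' refers to Lebesgue measure. As usual, $\EE_1:=\EE+(\cdot,\cdot)_{L^2}$.

We denote by $\KK$ the space of continuous functions on $\RR$ that are constant near $-\infty$ and constant near $+\infty$. For $x<y$ we put $\kappa_{x,y}(z):=(z\vee x)\wedge y$. A \emph{partition} is a finite set $\pi=\{x_0<\dots<x_k\}\subset\RR$, and $\Delta_if:=f(x_i)-f(x_{i-1})$. We agree that $c/\infty=0$ for real $c$.

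\section{Basic properties of the energy}\label{SEC2}

\begin{lemma}\label{LMweak}
Let $(\EE,\FF)$ be a Dirichlet form on $L^2(\RR)$. If $f_k\in\FF$, $f_k\to f$ in $L^2$ and $\sup_k\EE(f_k,f_k)<\infty$, then $f\in\FF$ and $f_k\to f$ weakly in $(\FF,\EE_1)$. In particular, $f$ lies in every closed subspace of $\FF$ that contains all the $f_k$.
\end{lemma}

\begin{proof}
The sequence is bounded in the Hilbert space $\FF$. Any weak limit of a subsequence is also a weak limit in $L^2$, and so equals $f$.
\end{proof}

The extended Dirichlet space $\FF_\mathrm{e}$ consists of the a.e.\ finite functions $f$ that are a.e.\ limits of $\EE$-Cauchy sequences $(f_k)\subset\FF$. By \cite[Theorem~1.1.5]{CF12}, the number $\EE(f,f):=\lim_k\EE(f_k,f_k)$ does not depend on the sequence, normal contractions operate on $(\FF_\mathrm{e},\EE)$, and $\FF=\FF_\mathrm{e}\cap L^2$. Put
\begin{equation}\label{EQQ}
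Q(f):=2\EE(f,f)\ \text{ if } f\in\FF_\mathrm{e},\qquad Q(f):=\infty\ \text{ otherwise}.
\end{equation}

\begin{lemma}\label{LMQ}
Let $(\EE,\FF)$ be a Dirichlet form satisfying \eqref{EQext}, and let $f,f_k\in\KK$.
\begin{itemize}
\item[(1)] If $f$ is Lipschitz, then $Q(f)=\int_\RR f'^2dx$. In particular, adding a constant to a function does not change $Q$.
\item[(2)] If $T:\RR\to\RR$ is $L$-Lipschitz, $L>0$, and $T(0)=0$, then $Q(T\circ f)\le L^2Q(f)$.
\item[(3)] If $\|f_k-f\|_{L^2}\to0$, then $Q(f)\le\liminf_kQ(f_k)$.
\end{itemize}
\end{lemma}

\begin{proof}
(1) Let $\chi_n(x):=(1-|x|/n)^+$. The functions $f\chi_n\in H^1(\RR)$ converge pointwise to $f$, and $(f\chi_n)'\to f'$ in $L^2$ because $\int\chi_n'^2dx=2/n$.

(2) The map $T/L$ is a normal contraction.

(3) We may assume that $Q(f_k)$ and $\|f_k-f\|_{L^2}$ are bounded. Then $f_k-f_1\in\FF_\mathrm{e}\cap L^2=\FF$, and $f_k-f_1\to f-f_1$ weakly in $\FF$ by Lemma~\ref{LMweak}. The map $g\mapsto Q(f_1+g)$ is convex and continuous on $\FF$, hence weakly lower semicontinuous.
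\end{proof}

\begin{lemma}[F.~Riesz \cite{R10}]\label{LMriesz}
For a continuous function $g$ on an interval $J$, the supremum of $\sum_i(\Delta_ig)^2/(x_i-x_{i-1})$ over the partitions contained in $J$ equals $\int_Jg'^2dx$ if $g$ is locally absolutely continuous, and $\infty$ otherwise.
\end{lemma}

\begin{proof}
It is enough to treat compact $J$. Each sum is at most $\int_Jg'^2dx$ by the Cauchy--Schwarz inequality. Conversely, the sums are the Dirichlet integrals of the polygonal interpolants of $g$, which converge uniformly to $g$ as the mesh tends to $0$. If the sums are at most $C$, weak compactness gives $g\in H^1(J)$ and $\int_Jg'^2dx\le C$.
\end{proof}

\section{Representation of regular Dirichlet extensions}\label{SEC3}

\subsection{Main result}\label{SEC31}

Let $I\subset\RR$ be an interval with endpoints $-\infty\le a<b\le\infty$, and fix once and for all an interior point $e$ of $I$. As in \cite{LY16}, $\TT^0_\infty(I)$ is the class of scale functions $\ts$ on $I$ such that
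\begin{gather}
\ts(e)=0,\qquad \ts(a+)=-\infty\iff a\notin I,\qquad \ts(b-)=\infty\iff b\notin I,\label{EQadapt}\\
dx\ll d\ts,\qquad \frac{dx}{d\ts}\in\{0,1\}\quad d\ts\text{-a.e.}\label{EQ01}
\end{gather}

A \emph{system} is an at most countable family $S=\{(I_n,\ts_n)\}$ of disjoint nondegenerate intervals $I_n$ with scale functions $\ts_n$. We call it \emph{admissible} if $\RR\setminus\bigcup_nI_n$ has Lebesgue measure zero and $\ts_n\in\TT^0_\infty(I_n)$ for all $n$. For a system $S$ and $f:\RR\to\RR$, set
\[
Q_S(f):=\sum_n\int_{I_n}\Big(\frac{df}{d\ts_n}\Big)^2d\ts_n
\]
if $f|_{I_n}\ll\ts_n$ for all $n$, and $Q_S(f):=\infty$ otherwise. Finally, let
\[
\FF^S:=\{f\in L^2(\RR):Q_S(f)<\infty\},\qquad
\EE^S(f,g):=\frac12\sum_n\int_{I_n}\frac{df}{d\ts_n}\frac{dg}{d\ts_n}\,d\ts_n,
\]
where elements of $\FF^S$ are represented by versions that are continuous on each $I_n$.

\begin{theorem}[Theorem~3.3, \cite{LY16}]\label{THMmain}
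A form $(\EE,\FF)$ is a regular Dirichlet extension of $(\frac12\mathbf{D},H^1(\RR))$ on $L^2(\RR)$ if and only if $(\EE,\FF)=(\EE^S,\FF^S)$ for an admissible system $S$. This system is unique up to the order of its members.
\end{theorem}

\subsection{Proof of Theorem~\ref{THMmain}}\label{SEC32}

After some preparation we prove necessity, sufficiency and uniqueness. The last step of the proof of necessity uses sufficiency, whose proof depends only on \S\ref{SEC2} and \S\ref{SEC321}.

\subsubsection{Partitions and steps}\label{SEC321}

Given numbers $R(x,y)\in(0,\infty]$ for all $x<y$, put
\[
V_R(f):=\sup_\pi\sum_i\frac{(\Delta_if)^2}{R(x_{i-1},x_i)}.
\]
For a system $S$, let $R_S(x,y):=\ts_n(y)-\ts_n(x)$ if $x$ and $y$ lie in the same $I_n$, and $R_S(x,y):=\infty$ otherwise.

\begin{lemma}\label{LMsystem}
Let $S$ be a system.
\begin{itemize}
\item[(1)] If $f|_{I_n}$ is continuous for every $n$, then $Q_S(f)=V_{R_S}(f)$.
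\item[(2)] Suppose that every $\ts_n$ satisfies \eqref{EQadapt} and $dx\ll d\ts_n$. Put $\theta:=dx/d\ts_n$ on $I_n$ and $\theta:=0$ off $\bigcup_nI_n$. Then $Q_S(f)=\int_\RR f'^2\theta\,dx$ for every locally absolutely continuous $f$, and $S$ is admissible if and only if $\theta=1$ a.e.
\end{itemize}
\end{lemma}

\begin{proof}
(1) Only consecutive points in a common $I_n$ contribute to a sum in $V_{R_S}(f)$, and the points in different intervals can be chosen independently. Apply Lemma~\ref{LMriesz} to each $f\circ\ts_n^{-1}$.

(2) On $I_n$ we have $df/d\ts_n=f'\theta$ and $\theta^2d\ts_n=\theta\,dx$, which gives the formula. The Lebesgue measure of $I_n\cap\{\theta\ne1\}$ is the integral of $\theta\,d\ts_n$ over this set, and it vanishes exactly when \eqref{EQ01} holds. As $\theta=0$ off $\bigcup_nI_n$, the last assertion follows.
\end{proof}

A \emph{step across} $[x,y]$ is a continuous function $s:\RR\to[0,1]$ with $s=0$ on $(-\infty,x]$ and $s=1$ on $[y,\infty)$. Given a function $f$, a partition $\pi$ and steps $s_i$ across $[x_{i-1},x_i]$, define the interpolant
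\[
f_\pi:=f(x_0)+\sum_i(\Delta_if)\,s_i\in\KK.
\]
On $[x_{i-1},x_i]$ it takes values between $f(x_{i-1})$ and $f(x_i)$. Suppose that $f$ is bounded, continuous at a.e.\ point, and constant on $(-\infty,-M]$ and on $[M,\infty)$. Let $\pi$ run through a sequence of partitions with extreme points $\pm M$ and mesh $|\pi|\to0$. Then $f_\pi=f$ off $(-M,M)$, and $f_\pi\to f$ boundedly at every continuity point of $f$. Hence, however the steps are chosen,
\begin{equation}\label{EQconv}
\|f_\pi-f\|_{L^2}\to0.
\end{equation}

\subsubsection{Proof of necessity}\label{SEC322}

Let $(\EE,\FF)$ be a regular Dirichlet extension of $(\frac12\mathbf{D},H^1(\RR))$, and let $Q$ be given by \eqref{EQQ}. We first show that the energy splits at every point.

\begin{lemma}\label{LMcut}
For $f\in\KK$ and $c\in\RR$, we have $Q(f)=Q(f(\cdot\wedge c))+Q(f(\cdot\vee c))$.
\end{lemma}

\begin{proof}
We may assume $f(c)=0$. Put $f^*(x):=\operatorname{sgn}(x-c)f(x)$. The two functions on the right are $(f-f^*)/2$ and $(f+f^*)/2$. Their sum is $f$, so both sides are infinite if $Q(f)=\infty$. Let $Q(f)<\infty$. By the parallelogram law it suffices to show that $Q(f^*)=Q(f)$, and since $f^{**}=f$, it suffices to show that $Q(f^*)\le Q(f)$.

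Suppose first that $f$ vanishes near $c$. For large $A$, the function $\ell(x):=A\kappa_{-1,1}(x-c)$ satisfies $|\ell|\ge|f|$, and therefore
\[
|\ell\pm f|=|\ell|\pm f^*.
\]
Thus $f^*\in\FF_\mathrm{e}$, and the parallelogram law and Lemma~\ref{LMQ}~(2) give
\[
2Q(|\ell|)+2Q(f^*)=Q(|\ell+f|)+Q(|\ell-f|)\le2Q(\ell)+2Q(f).
\]
As $Q(|\ell|)=Q(\ell)<\infty$ by Lemma~\ref{LMQ}~(1), we obtain $Q(f^*)\le Q(f)$.

In general, for $0<\epsilon<1$ let $T_\epsilon$ be the odd continuous function which is $0$ on $[0,\epsilon^2]$, affine on $[\epsilon^2,\epsilon]$ and the identity on $[\epsilon,\infty)$. Its Lipschitz constant is $(1-\epsilon)^{-1}$, and $f_\epsilon:=T_\epsilon\circ f$ vanishes near $c$. Hence $Q(f_\epsilon^*)\le Q(f_\epsilon)\le(1-\epsilon)^{-2}Q(f)$. We have $|f_\epsilon-f|\le\epsilon$, and for small $\epsilon$ the map $T_\epsilon$ fixes the two values $f(\pm\infty)$. So $\|f_\epsilon^*-f^*\|_{L^2}\to0$ as $\epsilon\downarrow0$, and Lemma~\ref{LMQ}~(3) finishes the proof.
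\end{proof}

For $x<y$, define the \emph{effective resistance} $R(x,y)\in(0,\infty]$ by
\begin{equation}\label{EQR}
\frac1{R(x,y)}:=\inf\{Q(s):s\text{ is a step across }[x,y]\}.
\end{equation}
The step that is affine on $[x,y]$ shows that $R(x,y)\ge y-x$.

\begin{lemma}\label{LMres}
The resistance has the following properties.
\begin{itemize}
\item[(1)] $Q(f)=V_R(f)$ for every $f\in\KK$.
\item[(2)] $R(x,z)=R(x,y)+R(y,z)$ for $x<y<z$.
\item[(3)] $R(x,y)=\lim_{y'\uparrow y}R(x,y')=\lim_{x'\downarrow x}R(x',y)$ for $x<y$.
\end{itemize}
\end{lemma}

\begin{proof}
Applying Lemma~\ref{LMcut} at the successive points of a partition, we get
\begin{equation}\label{EQsplit}
Q(f)=Q(f(\cdot\wedge x_0))+\sum_{i=1}^kQ(f\circ\kappa_{x_{i-1},x_i})+Q(f(\cdot\vee x_k)),\quad f\in\KK.
\end{equation}
In particular, for steps $s_i$ of finite energy across $[x_{i-1},x_i]$ and real $c,d_i$,
\begin{equation}\label{EQsum}
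Q\Big(c+\sum_id_is_i\Big)=\sum_id_i^2Q(s_i).
\end{equation}

(1) If $\Delta_if\neq0$, truncating $(f\circ\kappa_{x_{i-1},x_i}-f(x_{i-1}))/\Delta_if$ at the levels $0$ and $1$ gives a step across $[x_{i-1},x_i]$. Hence $Q(f\circ\kappa_{x_{i-1},x_i})\ge(\Delta_if)^2/R(x_{i-1},x_i)$, and \eqref{EQsplit} yields $Q(f)\ge V_R(f)$. Conversely, by \eqref{EQR} and \eqref{EQsum} the steps can be chosen so that $Q(f_\pi)\le V_R(f)+|\pi|$. Then \eqref{EQconv} and Lemma~\ref{LMQ}~(3) give $Q(f)\le V_R(f)$.

(2) By (1), a step across $[x,z]$ with value $\lambda$ at $y$ has energy at least
\[
\frac{\lambda^2}{R(x,y)}+\frac{(1-\lambda)^2}{R(y,z)}.
\]
By \eqref{EQsum}, this bound is approached by the steps $\lambda s_1+(1-\lambda)s_2$, with $s_1$ across $[x,y]$ and $s_2$ across $[y,z]$. Its minimum over $\lambda\in[0,1]$ is $1/(R(x,y)+R(y,z))$, also when a resistance is infinite.

(3) We have
\[
R(x,y)=\sup\{(f(y)-f(x))^2:f\in\KK,\ Q(f)\le1\}.
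\]
Indeed, `$\ge$' follows from (1), and `$\le$' follows by taking multiples of steps. So $R$ is lower semicontinuous, being a supremum of continuous functions. By (2), it does not increase when the interval shrinks. These two facts give (3).
\end{proof}

We can now read off the system. Call two points equivalent if they coincide or the resistance between them is finite. By Lemma~\ref{LMres}~(2), this is an equivalence relation whose classes are intervals or single points. Let $\{I_n\}$ be the classes with more than one point; there are at most countably many. Let $e_n$ be the base point of $I_n$. Again by Lemma~\ref{LMres}~(2), there is a function $\ts_n:I_n\to\RR$ such that
\[
\ts_n(e_n)=0,\qquad \ts_n(y)-\ts_n(x)=R(x,y)\ge y-x\quad\text{for } x<y \text{ in } I_n.
\]
It is continuous from both sides by Lemma~\ref{LMres}~(3). So it is a scale function, and $dx\le d\ts_n$.

To check \eqref{EQadapt}, let $b$ be the right endpoint of $I_n$. If $b\in I_n$, then $\ts_n(b-)=\ts_n(b)<\infty$. If $b$ is finite and $b\notin I_n$, then $\ts_n(b-)=R(e_n,b)=\infty$ by Lemma~\ref{LMres}~(3). If $b=\infty$, then $\ts_n(b-)=\infty$ because $dx\le d\ts_n$. The left endpoint is treated in the same way.

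The system $S=\{(I_n,\ts_n)\}$ satisfies $R_S=R$. By Lemmas~\ref{LMres}~(1) and \ref{LMsystem}~(1),
\begin{equation}\label{EQsame}
Q(f)=V_R(f)=Q_S(f),\quad f\in\KK.
\end{equation}
For $f=\kappa_{x,y}$ this reads $y-x=\int_x^y\theta(z)\,dz$, with $\theta$ as in Lemma~\ref{LMsystem}~(2). Hence $\theta=1$ a.e., and $S$ is admissible.

Since \eqref{EQsame} includes the value $\infty$, we have $\FF\cap C_c(\RR)=\FF^S\cap C_c(\RR)$, and $\EE=\EE^S$ on this space. Both forms are regular, the first by assumption and the second by \S\ref{SEC323}. They are therefore the closure of one and the same form, and $(\EE,\FF)=(\EE^S,\FF^S)$.

\subsubsection{Proof of sufficiency}\label{SEC323}

Let $S$ be admissible. By Lemma~\ref{LMsystem}~(2), $(\EE^S,\FF^S)$ satisfies \eqref{EQext}. In particular, $\mathcal{C}:=\FF^S\cap C_c(\RR)$ is dense in $L^2(\RR)$ and uniformly dense in $C_c(\RR)$. Normal contractions do not increase $V_{R_S}$, so the form is Markovian by Lemma~\ref{LMsystem}~(1).

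To see that it is closed, let $(f_k)$ be $\EE^S_1$-Cauchy. Then $f_k\to f$ in $L^2$, and a.e.\ along a subsequence, while $(df_k/d\ts_n)_n$ tends to some $(p_n)_n$ in $\bigoplus_nL^2(I_n,d\ts_n)$. Take $c\in I_n$ at which the subsequence converges, and pass to the limit in $f_k(x)=f_k(c)+\int_c^x(df_k/d\ts_n)\,d\ts_n$, $x\in I_n$. This shows that a version of $f$ has $df/d\ts_n=p_n$ for all $n$, so $f_k\to f$ in $\FF^S$.

It remains to prove that $\mathcal{C}$ is dense in $\FF^S$. For this we compute the resistance of $Q_S$.

\begin{lemma}\label{LMsteps}
For $x<y$, we have $\inf\{Q_S(s):s\text{ is a step across }[x,y]\}=1/R_S(x,y)$.
\end{lemma}

\begin{proof}
Lemma~\ref{LMsystem}~(1) gives `$\ge$'. If $[x,y]\subset I_n$, equality is attained by the step that is an affine function of $\ts_n$ on $[x,y]$. Otherwise $R_S(x,y)=\infty$, and we need steps of arbitrarily small energy.

Suppose that some $I_n\cap[x,y]$ is not closed. Then $\ts_n$ is unbounded on it by \eqref{EQadapt}, so it contains intervals $[x',y']$ with $R_S(x',y')$ arbitrarily large. The steps just constructed across these intervals are also steps across $[x,y]$.

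Suppose instead that all the sets $I_n\cap[x,y]$ are closed. The nonempty ones, together with the remaining single points, divide $[x,y]$ into disjoint compact intervals, which we call cells. The points $x$ and $y$ lie in different cells $C_0$ and $C_1$, and between any two cells there is a third. By repeated bisection, choose distinct cells $C_r$ for all dyadic $r\in[0,1]$, arranged in the same order as their indices. Put
\[
s(z):=\sup\{r:\min C_r\le z\},\qquad \sup\emptyset:=0.
\]
This function is nondecreasing, constant on every cell, and equal to $r$ on $C_r$. Its range is dense in $[0,1]$, so it is continuous. Thus $s$ is a step across $[x,y]$ that is constant on every $I_n$, and $Q_S(s)=0$.
\end{proof}

Let $f\in\FF^S$ be bounded and vanish off $(-M,M)$. It is continuous at the interior points of the $I_n$, hence at a.e.\ point. For a partition $\pi$ with extreme points $\pm M$, Lemmas~\ref{LMsteps} and \ref{LMsystem}~(1) allow us to choose steps of finite energy such that
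\[
Q_S(f_\pi)=\sum_i(\Delta_if)^2Q_S(s_i)\le V_{R_S}(f)+1=Q_S(f)+1.
\]
The first equality holds because the $s_i$ vary on nonoverlapping intervals. Then $f_\pi\in\mathcal{C}$, and by \eqref{EQconv} and Lemma~\ref{LMweak}, $f$ belongs to the closure $\overline{\mathcal{C}}$ of $\mathcal{C}$ in $\FF^S$.

For general $f\in\FF^S$, put $\phi_k(x):=(k-|x|/k)^+$ and $f_k:=(-\phi_k)\vee(f\wedge\phi_k)$. Each $f_k$ is bounded with compact support, and $f_k\to f$ in $L^2$. Since $|\Delta_if_k|\le|\Delta_if|\vee|\Delta_i\phi_k|$, Lemma~\ref{LMsystem} gives
\[
Q_S(f_k)\le Q_S(f)+Q_S(\phi_k)=Q_S(f)+2.
\]
Hence $f_k\in\overline{\mathcal{C}}$, and $f\in\overline{\mathcal{C}}$ by Lemma~\ref{LMweak}. So $(\EE^S,\FF^S)$ is regular.

\subsubsection{Proof of uniqueness}\label{SEC324}

For an admissible system $S$ and $x<y$,
\[
\frac1{R_S(x,y)}=\inf\{2\EE^S(f,f):f\in\FF^S\cap C_c(\RR),\ f(y)-f(x)=1\}.
\]
Here `$\le$' follows from Lemma~\ref{LMsystem}~(1). For `$\ge$', take $f=s-r$, where $s$ is a step of finite energy across $[x,y]$ and $r$ is the affine step across $[y,y+L]$. Then $Q_S(f)=Q_S(s)+1/L$; use Lemma~\ref{LMsteps} and let $L\to\infty$.

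Thus the form determines $R_S$. In turn, $R_S$ determines the $I_n$, as the nontrivial classes of points at finite resistance, and the increments of each $\ts_n$. The normalization $\ts_n(e_n)=0$ then determines $\ts_n$. Theorem~\ref{THMmain} is proved. \qed

\begin{thebibliography}{99}

\bibitem{CF12}
Z.-Q. Chen and M. Fukushima, \emph{Symmetric Markov Processes, Time Change, and Boundary Theory}, Princeton University Press, 2012.

\bibitem{FFY05}
X. Fang, M. Fukushima and J. Ying, \emph{On regular Dirichlet subspaces of $H^1(I)$ and associated linear diffusions}, Osaka J. Math. \textbf{42} (2005), 27--41.

\bibitem{FHY10}
X. Fang, P. He and J. Ying, \emph{Dirichlet forms associated with linear diffusions}, Chin. Ann. Math. Ser. B \textbf{31} (2010), 507--518.

\bibitem{FOT11}
M. Fukushima, Y. Oshima and M. Takeda, \emph{Dirichlet Forms and Symmetric Markov Processes}, 2nd ed., de Gruyter, 2011.

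\bibitem{IM74}
K. It\^o and H. P. McKean, Jr., \emph{Diffusion Processes and Their Sample Paths}, Springer, 1974.

\bibitem{K95}
J. Kigami, \emph{Harmonic calculus on limits of networks and its application to dendrites}, J. Funct. Anal. \textbf{128} (1995), 48--86.

\bibitem{K01}
J. Kigami, \emph{Analysis on Fractals}, Cambridge University Press, 2001.

\bibitem{LSY}
L. Li, W. Sun and J. Ying, \emph{Effective intervals and regular Dirichlet subspaces}, arXiv:1805.09499.

\bibitem{LY15}
L. Li and J. Ying, \emph{Regular subspaces of Dirichlet forms}, arXiv:1504.05288.

\bibitem{LY16}
L. Li and J. Ying, \emph{Regular Dirichlet extensions of one-dimensional Brownian motion}, Ann. Inst. H. Poincar\'e Probab. Statist. \textbf{55} (2019), 1815--1849. Numbering follows arXiv:1606.00630.

\bibitem{LY19}
L. Li and J. Ying, \emph{On symmetric linear diffusions}, Trans. Amer. Math. Soc. \textbf{371} (2019), 5841--5874; arXiv:1701.02411.

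\bibitem{R10}
F. Riesz, \emph{Untersuchungen \"uber Systeme integrierbarer Funktionen}, Math. Ann. \textbf{69} (1910), 449--497.

\end{thebibliography}

\end{document}
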